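\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{exc}{Example 1 (cont.)}
\newtheorem{rmk}{Remark}

\title{Systems of Discrete Differential Equations,\\
Effective Algebraicity without the Fixed-Point Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

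\begin{document}
\maketitle

\begin{abstract}
Notarantonio and Yurkevich proved constructively that systems of discrete differential equations of fixed-point type have algebraic solutions. We remove the assumption on the shape of the equations. An arbitrary polynomial system of order $k$ and degree $\delta$ in $n$ unknown series has finitely many isolated solutions, and an annihilating polynomial for them can be computed from the equations alone. For fixed $n$ and $k$, the largest possible algebraicity degree of such a solution is $\Theta(\delta^{nk(n+2)+n})$. The method applies to any number of nested catalytic variables, and yields an effective form of Popescu's nested approximation theorem for isolated solutions.
\end{abstract}

\section{Introduction}
\subsection{Context and motivation}

Let $\K$ be a field of characteristic $0$ and let $a\in\K$. For $F\in\K[u][[t]]$, write
\[
\Delta_aF:=\frac{F(t,u)-F(t,a)}{u-a},\qquad \nabla_a^kF:=(F,\Delta_aF,\dots,\Delta_a^kF).
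\]
Recursive decompositions of maps, walks and permutations lead to polynomial relations between such series, called \emph{discrete differential equations} (DDEs) in the catalytic variable $u$. Their effective theory concerns systems of \emph{fixed-point type},
\begin{equation}\label{eq:fp}
F_i=f_i(u)+t\,Q_i(\nabla_a^kF_1,\dots,\nabla_a^kF_n,t,u),\qquad 1\le i\le n,
\end{equation}
with polynomials $f_i$ and $Q_i$. This shape guarantees a unique solution. It also allows one to perturb the equations without losing the solution, and the constructive proofs of algebraicity in \cite{BMJ,NY} rest on such a perturbation.

Equations do not always come in this shape. For instance, Brown's equation for quadrangular dissections \cite[\S3.3]{BMJ} contains $\Delta_0F$ without a factor $t$, and has to be rewritten first. Bousquet-M\'elou and Jehanne formulate their strategy for any polynomial equation with a unique solution \cite[\S2]{BMJ}, but prove that it succeeds for the fixed-point type. We consider arbitrary systems
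\begin{equation}\label{eq:gen}
E_i(\nabla_a^kF_1,\dots,\nabla_a^kF_n,t,u)=0,\qquad 1\le i\le q,
\end{equation}
where the $E_i$ are polynomials over $\K$ and $q$ is unrelated to $n$. Such a system may leave a series free, and then it has transcendental solutions. We call a solution \emph{isolated} if, for some $M$, no other solution is congruent to it modulo $t^M$. A unique solution is isolated.

\begin{ex}\label{ex:1}
Consider the equation
\begin{equation}\label{eq:ex}
F^2=u^2(1+tu)+z_1^2-tz_2^2,\qquad F\in\K[u][[t]],\quad z_1,z_2\in\K[[t]].
\end{equation}
Reduction modulo $t$ gives $F\equiv\pm u$, so $F$ has a root $u=U\in t\K[[t]]$. Differentiating \eqref{eq:ex} in $u$ shows that $U=0$, whence $z_1^2=tz_2^2$. The kernel method stops here, with one relation for two unknown series. Nevertheless, comparing valuations gives $z_1=z_2=0$. There are exactly two solutions, with $F=\pm u\sqrt{1+tu}$.
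\end{ex}

\paragraph{Main goals:} We want to solve \eqref{eq:gen} effectively when nothing is known about the solution except that it is isolated, and to determine how large its algebraicity degree can be.

\subsection{Previous works}

Bousquet-M\'elou and Jehanne \cite{BMJ} treated \eqref{eq:fp} for $n=1$, and Buchacher and Kauers \cite{BK} treated linear systems. Degree bounds and algorithms for $n=1$ appear in \cite{BCNS,BNS}. The closest work is that of Notarantonio and Yurkevich \cite{NY}. They solve \eqref{eq:fp} for all $n$ and $k$, with a degree bound in which the degree $\delta$ of the input has exponent $n^2k^2(n+2)+n$. For the specializations $F_i(t,a)$ they obtain the exponent $nk(n+2)$, under assumptions on the roots of the kernel and on the dimension of an auxiliary ideal. They ask for an elementary and algorithmic treatment of fixed-point equations with several nested catalytic variables.

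For equations of arbitrary shape, the available tool is Popescu's theorem \cite{Pop}: a nested formal solution of a polynomial system can be approximated by nested algebraic solutions. It implies that a unique formal solution is algebraic, so that qualitative statement is not new here. However, it gives no degree bound, and \cite{BNS} notes that no effective proof is known. Earlier special cases are in \cite{BDLD}, and the linear case has an elementary proof \cite{CPR}.

\subsection{Contributions}

Our first result extends the algebraicity theorem of \cite{NY} to all systems, with the optimal exponent.

\begin{thm}\label{thm:dde}
Let $n,k,\delta\ge1$ and $N:=n(k+1)+2$. Assume that the polynomials $E_i$ have total degree at most $\delta$.
\begin{enumerate}
\item[(i)] System \eqref{eq:gen} has finitely many isolated solutions in $\K[u][[t]]^n$. Their components are algebraic over $\K(t,u)$, with minimal polynomials of total degree at most
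\[
(N^{8N}\delta)^{nk(n+2)+n}.
\]
\item[(ii)] If $\K$ is effective, an algorithm computes from the $E_i$ a nonzero polynomial in $\K[t,u,T]$ that annihilates all these components.
\item[(iii)] There is $c=c(n,k)>0$ such that, for all large $\delta$, some system \eqref{eq:gen} has a unique solution, whose component $F_1$ has degree at least $c\,\delta^{nk(n+2)+n}$ over $\K(t,u)$.
\end{enumerate}
\end{thm}

This follows from results on any number $m\ge0$ of catalytic variables $\bu=(u_1,\dots,u_m)$. Put $A_j:=\K[u_1,\dots,u_j][[t]]$, and let $\by_j$ be a block of $n_j\ge0$ unknowns, said to have \emph{level} $j$. A \emph{nested system} of type $(n_0,\dots,n_m)$ and degree $\delta\ge1$ is a finite set $\cE\subset\K[t,\bu,\by_0,\dots,\by_m]$ of polynomials of total degree at most $\delta$. Its \emph{solutions} are its common zeros $\hat\by$ in $A_0^{n_0}\times\dots\times A_m^{n_m}$. Isolated solutions are defined as above. Divided differences in $u_j$ of a series of level $j$ fit into this setting, since the equation $F=z+(u_j-a)G$, with $z$ of level $j-1$, forces $z=F|_{u_j=a}$.

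Let $N:=m+1+\sum_jn_j$, which we assume to be at least $2$, and define
\[
e_m:=1,\qquad e_j:=2e_{j+1}+\sum_{i>j}n_ie_i,\qquad e:=\sum_{j=0}^mn_je_j,\qquad \cB:=(N^{7N}\delta)^e.
\]
For $m=1$ we have $e=n_0(n_1+2)+n_1$. In general $e_{j-1}\le(n_j+3)e_j$ and $e\le(n_0+1)e_0$, so that $e\le\prod_j(n_j+3)$.

\begin{thm}\label{thm:nested}
A nested system has finitely many isolated solutions, and each of them satisfies
\[
[\K(t,\bu,\hat\by):\K(t,\bu)]\le\cB.
\]
If $\phi$ is a polynomial of degree $d\ge1$, the minimal polynomial of $\phi(t,\bu,\hat\by)$ has total degree at most $d\cB$. If $\K$ is effective, an algorithm computes from $\cE$ and $\phi$ a nonzero polynomial annihilating $\phi(t,\bu,\hat\by)$ for all isolated solutions $\hat\by$. The same statements hold with $A_j=\K[[t,u_1,\dots,u_j]]$.
\end{thm}

In particular, if an equation $P(F,z_1,\dots,z_k,t,u)=0$ as in \cite[\S2]{BMJ} has a unique solution, then this solution has degree $O(\delta^{3k+1})$ for fixed $k$.

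\begin{thm}\label{thm:lower}
Let all $n_j$ be positive and let $d\ge2$.
\begin{enumerate}
\item[(i)] If $m=1$ and $d\ge n_0$, some nested system of degree $2d+2$ has a unique solution, which generates an extension of $\K(t,\bu)$ of degree at least $\binom{d}{n_0}d^{\,n_1(n_0+1)+n_0}$.
\item[(ii)] For every $m$, some nested system of degree $Nd$ has an isolated solution with a component of degree $d^{\,n_0n_1\cdots n_m}$.
\end{enumerate}
\end{thm}

Thus the exponent $e$ is optimal for $m\le1$. For $m\ge2$ we only locate the optimal exponent between $\prod_jn_j$ and $\prod_j(n_j+3)$. The factors depending on $N$ are not optimized, and for small $\delta$ the bound of \cite{NY} can be the better one on systems \eqref{eq:fp}.

\paragraph{Structure of the paper:} Section~\ref{sec:strategy} describes the method on Example~\ref{ex:1}. Section~\ref{sec:proofs} proves the three theorems. Section~\ref{sec:non} deals with solutions that are not isolated, and Section~\ref{sec:end} lists what remains open.

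\paragraph{Notations:} We write $L_j$ for the fraction field of $A_j$. For a field $L\supset\K$ and $\hat p\in L^\ell$, an \emph{arc} at $\hat p$ is a vector $p(s)\in L[[s]]^\ell$ with $p(0)=\hat p$. The arc \emph{respects} a set $\cS\subset\K[p]$ if every element of $\cS$ that vanishes at $\hat p$ also vanishes at $p(s)$. A \emph{unit relation} over $L$ between $\chi$ and $\phi$ is an identity $P(\chi,\phi)=0$, where $P\in L[[s]][T_1,T_2]$ is nonzero and each of its nonzero coefficients is a unit of $L[[s]]$. We use B\'ezout's inequality in the form of \cite{Hei}.

\section{General strategy and application to a first example}\label{sec:strategy}

We keep the equations fixed and try to deform the solution. When this is impossible, the obstruction provides polynomial equations. The argument goes down from level $m$ to level $0$.

Suppose that the unknowns $y$ of level greater than $j$ form a simple root of a square system $G=0$, with Jacobian determinant $J$. If the unknowns of level $j$ move along an arc, then $y$ follows by the implicit function theorem. However, $y$ may acquire poles at the zeros of $J$. We exhibit a finite set $\cS$ of polynomials such that no poles appear, apart from factors in $A_j$, when the arc respects $\cS$. This set consists of coefficients of algebraic relations between $J$ and a few other functions. The principle is that of Zariski's equisingularity \cite{Zar}.

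\begin{exc}
Put $c:=z_1^2-tz_2^2$. We have $G=F^2-u^2(1+tu)-c$ and $J=2F$. The relation between $J$ and $u$ is $J^2-4u^2-4tu^3-4c=0$. Its constant coefficient vanishes at the solutions, so we only allow arcs on which $c=0$.
\end{exc}

The solution may be a singular point of the variety obtained in this way, and then there may be no nonconstant arc through it. We therefore shrink the variety until it is smooth at the solution, controlling the degrees of its equations. If some unknown of level $j$ is still free, the solution is not isolated. Otherwise we have a square system for level $j$, and we continue with level $j-1$.

\begin{exc}
The curve $c=0$ is singular at $z_1=z_2=0$. Adding the derivatives of $c$ gives $z_1=tz_2=0$. Together with $G=0$, this is a triangular system of which both solutions are simple roots.
\end{exc}

\section{Proofs of Theorems \ref{thm:dde}, \ref{thm:nested} and \ref{thm:lower}}\label{sec:proofs}

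\subsection{Smooth equations through a point}

Chistov \cite{Chi} constructed smooth covers of varieties with degree bounds of the form $C(N)\delta^N$. We need a relative statement of this kind with an explicit constant. Its proof uses standard properties of multiplier ideals \cite[Ch.~9]{Laz}, which were applied to effective algebra in \cite{EL}.

\begin{lem}\label{lem:rad}
Let $I\ne0$ be an ideal of a polynomial ring in $\ell$ variables over $\K$, generated in degree at most $d$. There is a finite family of ideals, generated in degree at most $\ell d$, with the following property. For every prime $\fp\supset I$, some member $I'$ is contained in $\fp$, and its localization $I'_\fp$ is radical and contains $I$.
\end{lem}

\begin{proof}
Homogenizing the generators gives an ideal sheaf $\mathfrak a$ on $\mathbb P^\ell$ such that $\mathfrak a(d)$ is globally generated. Fix a log resolution of $\mathfrak a$. For a prime divisor $\Gamma$ on it, let $a_\Gamma$ and $k_\Gamma$ be the orders along $\Gamma$ of $\mathfrak a$ and of the relative canonical divisor. For rational $c>0$, the multiplier ideal $\mathcal J_c$ consists of the functions $f$ with $\ord_\Gamma f\ge\lfloor ca_\Gamma\rfloor-k_\Gamma$ for all $\Gamma$.

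Nadel's vanishing theorem \cite[\S9.4]{Laz}, valid over $\K$ by base change, gives $H^i(\mathbb P^\ell,\mathcal J_c(b))=0$ for $i>0$ and $b+\ell+1>cd$. Hence $\mathcal J_c$ is $\lfloor cd\rfloor$-regular. By Mumford's theorem \cite[\S1.8]{Laz}, its affine part is generated in degree at most $cd$.

Given $\fp$, let $c$ be the minimum of $(k_\Gamma+1)/a_\Gamma$ over the divisors with $a_\Gamma>0$ whose image contains the point $\fp$. This is the log canonical threshold at $\fp$. It is at most $\ell$, and it takes finitely many values as $\fp$ varies. For these divisors $\lfloor ca_\Gamma\rfloor-k_\Gamma\le1$, with equality at least once. Locally at $\fp$, the ideal $\mathcal J_c$ is therefore the ideal of a nonempty union of subvarieties of $V(I)$. We take its affine part as $I'$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $p=(b,z)$ be at most $N$ variables, and let $\cS\subset\K[p]$ be a finite set of polynomials of degree at most $\Lambda$. There is a finite family $\cG$ of tuples of polynomials of degree at most $N^{2N}\Lambda$ with the following property. For every point $\hat p=(\hat b,\hat z)$ over a field $L\supset\K$, some $(g_1,\dots,g_r)\in\cG$, with $r\ge0$, satisfies:
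\begin{enumerate}
\item[(a)] the $g_i$ vanish at $\hat p$, and $(\partial g_i/\partial z_l)$ has rank $r$ at $\hat p$;
\item[(b)] every arc $(\hat b,z(s))$ at $\hat p$ on which $g_1,\dots,g_r$ vanish respects $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fp\subset\K[p]$ be the ideal of $\hat p$, and $\cO:=\K[p]_\fp$. Start with the ideal $I$ generated by $\cS\cap\fp$. If $I=0$, take $r=0$. Otherwise we repeat the following round.

Suppose that $I$ is generated in degree at most $d$. Take $I'$ from Lemma~\ref{lem:rad}, with generators $g=(g_1,g_2,\dots)$ of degree at most $Nd$. Let $\rho$ and $r$ be the ranks at $\hat p$ of $\partial g/\partial p$ and of $\partial g/\partial z$. Let $I''$ be generated by $I'$, the $(\rho+1)$-minors of the first matrix and the $(r+1)$-minors of the second. Then $I''\subset\fp$, and $I''$ is generated in degree at most $N^2d$. If $I''\cO=I'\cO$ we stop. Otherwise we replace $I$ by $I''$.

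A round that does not stop decreases $\dim\cO/I\cO$. Indeed, if the dimension does not drop, then $I''$ lies in a minimal prime $\fq\subset\fp$ of $I'$. Since $I'\cO$ is radical, $\partial g/\partial p$ has rank $\operatorname{ht}\fq$ modulo $\fq$, so $\operatorname{ht}\fq\le\rho$. On the other hand, $\rho$ of the $g_i$ belong to a regular system of parameters of $\cO$, and generate a prime of height $\rho$ inside $I'\cO\subset\fq\cO$. Hence $I'\cO=\fq\cO=I''\cO$, and we have stopped.

There are thus at most $N$ rounds, and the final generators $g_i$ have degree at most $N^{2N}\Lambda$. Each round involves finitely many choices, so $\cG$ is finite. Renumber the generators so that $g_1,\dots,g_r$ satisfy (a).

Consider an arc as in (b). It defines a local homomorphism $\cO\to L[[s]]$. Let $\mathfrak b\subset(s)$ be the ideal generated by the image of $I'$. Along the arc, the $(r+1)$-minors of $\partial g/\partial z$ lie in $\mathfrak b$, and an $r$-minor of the first $r$ rows is a unit. Modulo $\mathfrak b$, every row is therefore a combination of the first $r$ rows. These $r$ rows annihilate $dz/ds$, so $\frac{d}{ds}g_i(\hat b,z(s))\in\mathfrak b$ for all $i$. A proper ideal of $L[[s]]$ that is stable under $d/ds$ is zero. As $\cS\cap\fp\subset I'\cO$, this proves (b).
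\end{proof}

\subsection{Deforming a root without creating poles}

Let $G=(G^1,\dots,G^n)$ and $\chi$ be polynomials in $y=(y_1,\dots,y_n)$, in a variable $u$, and in some parameters. We set
\[
J:=\det\frac{\partial G}{\partial y},\qquad H_\chi:=\det\frac{\partial(G,\chi)}{\partial(y,u)}.
\]
Along a root $y(u)$ of $G$ with $J\ne0$, we have $H_\chi=J\cdot d\chi/du$.

\begin{lem}\label{lem:rel}
Let the entries of $G$, $\chi$ and $\phi$ lie in $\K[p,w,u,y]$. Assume that the degrees of the $G^i$, $\chi$ and $\phi$ are bounded by $n+2$ positive integers whose product is $\Lambda$. There is a finite set $\cS\subset\K[p]$ of polynomials of degree at most $\Lambda$ with the following property.

Let $\K\subset L\subset L'$ be fields. Give $w$ and $u$ values in $L'$, those of $w$ being algebraically independent over $L$. Let $p(s)$ be an arc over $L$ that respects $\cS$, and let $y(s)\in L'[[s]]^n$ satisfy $G(p(s),w,u,y(s))=0$, with $JH_\chi\ne0$ at $s=0$. Then the values of $\chi$ and $\phi$ satisfy a unit relation over $L(w)$.
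\end{lem}

\begin{proof}
Let $U$ be the variety defined by $G=0$ and $JH_\chi\ne0$, which we may assume nonempty. It is \'etale over the affine space with coordinates $(p,w,u)$, and also over the one with coordinates $(p,w,\chi)$. The closure of its image under $(p,w,\chi,\phi)$ is thus a hypersurface. Let $P\in\K[p,w,T_1,T_2]$ be its reduced equation.

A general line on which $w,T_1,T_2$ are constant meets this hypersurface in $\deg_pP$ points, all in the image of $U$. Their preimages are isolated solutions of $G=0$, $\chi=\text{const}$, $\phi=\text{const}$ and of linear equations. Hence $\deg_pP\le\Lambda$ by B\'ezout's inequality. Let $\cS$ be the set of all coefficients, with respect to $(w,T_1,T_2)$, of all derivatives $\partial_p^\alpha P$.

Choose $\alpha$ with $|\alpha|$ minimal such that $\partial_p^\alpha P(p(0),w,T_1,T_2)\ne0$, and put
\[
P^*:=\partial_p^\alpha P(p(s),w,T_1,T_2).
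\]
Since the arc respects $\cS$, each coefficient of $P^*$ in $(T_1,T_2)$ is zero or a unit of $L(w)[[s]]$. For the same reason, $\partial_p^\beta P(p(s),w,T_1,T_2)=0$ when $|\beta|<|\alpha|$.

The derivations $\partial/\partial p_i$ lift to $\K[U]$, with $w$ and $u$ constant. Apply $\partial_p^\alpha$ to the identity $P(p,w,\chi,\phi)=0$ on $U$. This expresses $(\partial_p^\alpha P)(p,w,\chi,\phi)$ as a $\K[U]$-linear combination of terms $(\partial_p^\beta\partial_T^\gamma P)(p,w,\chi,\phi)$ with $|\beta|<|\alpha|$. These terms vanish along the arc, so $P^*(\chi,\phi)=0$.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{lem:lift}
Let $\Omega$ be an algebraically closed field of characteristic $0$, let $a\in\Omega$ and $v:=u-a$. Let $G\in\Omega[[s]][u,y]^n$ have a root $y(s)\in\Omega((v))[[s]]^n$ with $y(0)\in\Omega[[v]]^n$. Evaluate all polynomials at this root, and assume that:
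\begin{enumerate}
\item[(a)] $J|_{s=0}$ is a nonzero element of $v\,\Omega[[v]]$;
\item[(b)] $J$ satisfies a unit relation over $\Omega$ with each of $u,y_1,\dots,y_n$ and $H:=H_J$.
\end{enumerate}
Then $y(s)\in\Omega[[v]][[s]]^n$.
\end{lem}

\begin{proof}
By (a), $H=J\cdot dJ/du$ is nonzero. Let $\cA$ be the image of the homomorphism
\[
\Omega[[s,v,X_1,\dots,X_n]]\longrightarrow\Omega((v))[[s]],\qquad X\longmapsto y(s)-y(0).
\]
It is well defined because $y(s)-y(0)$ is divisible by $s$. The ring $\cA$ is a complete Noetherian local domain with residue field $\Omega$. It contains $u$ and $y$, and $J$ lies in its maximal ideal. Setting $s=0$ maps $\cA$ onto $\Omega[[v]]$ with nonzero kernel, so $\dim\cA\ge2$.

Let $\phi$ be one of $u,y_1,\dots,y_n$, with unit relation $P(J,\phi)=0$. Dividing by a power of $T_1$, we may assume $P(0,T_2)\ne0$. This polynomial remains nonzero modulo $s$, so the class of $\phi$ in $\cA/(s,J)$ is algebraic over $\Omega$. The maximal ideal of $\cA$ is generated by $s$, $v$ and the $y_i$ minus their residues. Hence $\cA/(s,J)$ has finite dimension and is spanned by monomials in $u,y$. It follows that $\cA=R[u,y]$ is finite over $R:=\Omega[[s,T]]$, where $T\mapsto J$. The map $R\to\cA$ is injective since $\dim\cA\ge2$.

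Now take a unit relation $P(J,H)=0$. Dividing by a power of $T_2$, we may assume $P(T_1,0)\ne0$. The lowest coefficient of this polynomial is a unit, so $P(J,0)$ is a power of $J$ times a unit of $\cA$. As $H$ divides $P(J,0)$, it is invertible in $\cA[1/J]$.

Consequently $\cA[1/J]$ is a quotient of
\[
R[u,y,(TH)^{-1}]/(G,\,J-T),
\]
where $u,y$ are now indeterminates. This algebra is \'etale over $R[1/T]$, because the Jacobian determinant of its equations is $H$. It is thus a finite product of normal domains. The domain $\cA[1/J]$ contains $R$, so it is one of the factors.

By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA}, every connected finite \'etale cover of $\operatorname{Spec}\Omega[[s,T]][1/T]$ is obtained by adjoining a root $\tau$ of $T$. The integral closure $\tilde\cA$ of $R$ in $\cA[1/J]\subset\Omega((v))[[s]]$ is therefore isomorphic to $\Omega[[s,\tau]]$, and it contains $\cA$.

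Consider the map $\tilde\cA\to\Omega((v))$ that sets $s=0$. Its image contains $\Omega[[v]]$ and is integral over it, so the image is $\Omega[[v]]$. Its kernel is a non-maximal prime containing $s$, so the kernel is $s\tilde\cA$. Thus $\tilde\cA=\Omega[[v]]+s\tilde\cA$, and iteration gives $\tilde\cA\subset\Omega[[v]][[s]]$.
\end{proof}

We also need the usual bound on denominators in the implicit function theorem.

\begin{lem}\label{lem:ift}
Let $A$ be a domain, $G\in A[[s]][y]^n$ and $\hat y\in A^n$. Assume that $G(0,\hat y)=0$ and $h:=\det\partial_yG(0,\hat y)\ne0$. Then $G$ has a unique root $y(s)\in\operatorname{Frac}(A)[[s]]^n$ with $y(0)=\hat y$, and $y(h^2s)\in A[[s]]^n$.
\end{lem}

\begin{proof}
Write $y(s)=\hat y+\sum_{l\ge1}c_ls^l$. The coefficient of $s^l$ in $G$ expresses $\partial_yG(0,\hat y)\,c_l$ as an $A$-linear combination of products of entries of $c_{l_1},\dots,c_{l_r}$. Here $\sum l_i\le l$, and either $\sum l_i<l$ or $r\ge2$. By induction $c_l\in h^{1-2l}A^n$.
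\end{proof}

\subsection{Proof of Theorem \ref{thm:nested}}

We use only the following properties, which hold for both choices of the rings $A_j$. The ring $A_m$ is a Noetherian normal domain, complete for the $t$-adic topology and stable under the derivations $\partial/\partial u_i$. The variables $u_{j+1},\dots,u_m$ are algebraically independent over $L_j$. Setting them to $0$ retracts $A_m$ onto $A_j$, whence $A_m\cap L_j=A_j$.

Put $\gamma:=2N^{2N+2}$ and define
\[
D_m:=\gamma\delta,\qquad D_j:=\gamma\,D_{j+1}^2\prod_{i>j}D_i^{n_i}.
\]
By descending induction, $D_j\le\gamma^{2e_j-1}\delta^{e_j}$. Since $\gamma^2\le N^{7N}$, we get $\prod_jD_j^{n_j}\le\cB$.

A \emph{block of level $j$} is a tuple $G_j$ of $r\le n_j$ polynomials in $\K[t,u_1,\dots,u_j,\by_0,\dots,\by_j]$ of degree at most $D_j$. It is \emph{square} if $r=n_j$. It is \emph{regular at} $\hat\by$ if it vanishes at $\hat\by$ and $\partial G_j/\partial\by_j$ has rank $r$ there. In that case we fix a nonzero $r$-minor, and call the other $n_j-r$ unknowns of level $j$ \emph{free}.

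\begin{prop}\label{prop:step}
Let $0\le j\le m$ and let $G_{j+1},\dots,G_m$ be square blocks of levels $j+1,\dots,m$. There is a finite family $\cG$ of blocks of level $j$ with the following property.

Let $\hat\by$ be a solution of $\cE$ at which $G_{j+1},\dots,G_m$ are regular. Then some $G_j\in\cG$, of length $r$, is regular at $\hat\by$. Moreover, there is a nonzero $h\in A_j$ such that, for all $M\ge1$ and $\theta\in A_j^{n_j-r}$, the system $\cE$ has a solution $\tilde\by\equiv\hat\by\pmod{t^M}$ satisfying:
\begin{itemize}
\item $G_j,\dots,G_m$ vanish at $\tilde\by$, and $\tilde\by_i=\hat\by_i$ for $i<j$;
\item the free unknowns of $\tilde\by$ are those of $\hat\by$ plus $t^Mh\theta$.
\end{itemize}
\end{prop}

\begin{proof}
Write $p=(b,z)$ with $b=(t,u_1,\dots,u_j,\by_0,\dots,\by_{j-1})$ and $z=\by_j$. Put $y=(\by_{j+1},\dots,\by_m)$ and $G=(G_{j+1},\dots,G_m)$. The determinant $J$ of $\partial G/\partial y$ is block triangular, so its value $\hat J\in A_m$ at $\hat\by$ is nonzero.

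\medskip\noindent\textbf{Step 1: the arc.}
If $j=m$, let $\cS:=\cE$. If $j<m$, let $\cS$ be the union of the sets given by Lemma~\ref{lem:rel} for the following data, where $w$ always consists of the variables $u_{j+1},\dots,u_m$ other than $u$:
\begin{itemize}
\item $u=u_m$ and $(\chi,\phi)=(u_m,E)$, for each $E\in\cE$;
\item $u=u_i$ for each $i>j$, with $\chi=J$ and $\phi$ equal to $u$, to $H_J$ or to an entry of $y$.
\end{itemize}
We have $\deg J\le ND_{j+1}$ and $\deg H_J\le2ND_{j+1}$. The degrees in $\cS$ are thus at most $2N^2D_{j+1}^2\prod_{i>j}D_i^{n_i}$. In both cases, Lemma~\ref{lem:smooth} gives a finite family $\cG$ of blocks of level $j$, one of which, $G_j$, is regular at $\hat\by$.

Let $h_0\in A_j$ be the chosen minor. Add $sh_0^2\theta$ to the free unknowns, keep $b$ fixed, and solve $G_j=0$ for the remaining entries of $z$. By Lemma~\ref{lem:ift} this gives an arc $p(s)$ with entries in $A_j[[s]]$. By Lemma~\ref{lem:smooth} it respects $\cS$.

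Next, solve $G=0$ along $p(s)$. Lemma~\ref{lem:ift} gives a root $y(s)$ over $L_m[[s]]$, and $y(\hat J^2s)$ has entries in $A_m[[s]]$. Since $G$ is triangular, $\by_i(s)$ has entries in $L_i[[s]]$.

\medskip\noindent\textbf{Step 2: the equations $\cE$ hold along the arc.}
For $j=m$ this is clear. Let $j<m$ and suppose that the value $E(s)$ of some $E\in\cE$ is nonzero. As $H_u=J$, Lemma~\ref{lem:rel} gives a unit relation $P(u_m,E(s))=0$ over $L_j(w)$. Dividing by a power of $T_2$, we may assume $P(T_1,0)\ne0$. Since $E(0)=0$, setting $s=0$ shows that $u_m$ is algebraic over $L_j(w)$. This is absurd.

\medskip\noindent\textbf{Step 3: no poles along primes meeting $A_j$ trivially.}
Let $\fq$ be a prime of height one in $A_m$ with $\hat J\in\fq$ and $\fq\cap A_j=0$. We show that the coefficients of $y(s)$ lie in the discrete valuation ring $\cO:=(A_m)_\fq$. This ring contains $C:=L_j[u_{j+1},\dots,u_m]$.

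The vector $y(0)$ is a simple root of a square system over $C$, so $\hat J$ is algebraic over $C$. The constant term of an equation of least degree for $\hat J$ is a nonzero element of $C\cap\fq\cO$. Choose a nonzero element $f$ of $C\cap\fq\cO$ of least total degree. It is not constant, so $\partial f/\partial u\ne0$ for some $u=u_i$ with $i>j$. By minimality, $\partial f/\partial u$ is a unit of $\cO$.

Let $\Omega$ be an algebraic closure of the residue field of $\cO$, and consider the Taylor homomorphism
\[
\iota:\cO\longrightarrow\Omega[[v]],\qquad g\longmapsto\sum_{l\ge0}\overline{\partial_u^lg}\;\frac{v^l}{l!}.
\]
It is local, and $\iota(f)$ has order one. Hence $f$ is a uniformizer and $\iota$ preserves valuations. In particular $\iota$ extends to an embedding $L_m\to\Omega((v))$ with $\iota^{-1}(\Omega[[v]])=\cO$. It sends $u$ to $\bar u+v$, and $L_j(w)$ into $\Omega$.

Apply $\iota$ to the coefficients of $y(s)$. Hypothesis (a) of Lemma~\ref{lem:lift} holds because $0\ne\hat J\in\fq$. It implies that $H_J\ne0$ at $s=0$, so Lemma~\ref{lem:rel} yields hypothesis (b). By Lemma~\ref{lem:lift}, the coefficients of $y(s)$ lie in $\cO$.

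\medskip\noindent\textbf{Step 4: the remaining poles.}
Only finitely many primes of height one contain $\hat J$. Choose a nonzero $h_1\in A_j$ such that $\ord_\fq h_1\ge2\ord_\fq\hat J$ for those among them with $\fq\cap A_j\ne0$. This choice does not depend on $\theta$.

By Steps 1 and 3, the coefficients of $y(h_1s)$ have no pole along any prime of height one. They belong to $A_m$ by normality, and those of level $i$ belong to $A_m\cap L_i=A_i$. We can therefore substitute $s=t^M$ in $(p(h_1s),y(h_1s))$. By Step 2 this gives the required solution, with $h:=h_0^2h_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nested}]
Let $\hat\by$ be isolated, and apply Proposition~\ref{prop:step} for $j=m,m-1,\dots,0$. Each time the block $G_j$ is square, since otherwise any $\theta\ne0$ would contradict isolation. Thus $\hat\by$ is a simple root, over $\K(t,\bu)$, of a square system $(G_0,\dots,G_m)$ taken from a finite list that depends only on $\cE$. This proves algebraicity and finiteness.

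The Zariski closure $X$ of the point $(t,\bu,\hat\by)$ over $\K$ has dimension $m+1$ and is a component of $V(G_0,\dots,G_m)$. By B\'ezout's inequality, $\deg X\le\prod_jD_j^{n_j}\le\cB$. This bounds the degree of the projection of $X$ to the coordinates $(t,\bu)$, which is $[\K(t,\bu,\hat\by):\K(t,\bu)]$. The minimal polynomial of $\phi(t,\bu,\hat\by)$ defines the closure of the image of $X$ under $(t,\bu,\phi)$. A general line pulls back to $m$ linear equations and one equation of degree at most $d$, so this hypersurface has degree at most $d\cB$.

For the algorithm, replace the ideal $I'$ of Lemma~\ref{lem:rad} by $\sqrt I$. This affects only the degree bounds. The polynomials of Lemma~\ref{lem:rel} are computed by saturation and elimination. The family of Lemma~\ref{lem:smooth} is computed by running through all subsets of $\cS$ and all possible ranks, for at most $N$ rounds. We obtain a finite list of square systems, and every isolated solution is a simple root of one of them. For each system, saturate by its Jacobian determinant, adjoin $T-\phi$, and eliminate the unknowns to get a nonzero polynomial in $(t,\bu,T)$. Return the product of these polynomials.
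\end{proof}

\begin{rmk}
When the coefficients of an isolated solution can be computed, the bound turns guessing into proof. Let $F$ be a component, with minimal polynomial $P$. Suppose that $R\ne0$ has total degree at most $\cB$ and that $R(t,\bu,F)\equiv0\pmod{t^{\cB^2+1}}$. Then $R$ involves $T$, and $\operatorname{Res}_T(P,R)$ has degree at most $\cB^2$ and is divisible by $t^{\cB^2+1}$. Hence $P$ divides $R$, and $P$ is found by linear algebra.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:lower}}

\noindent\textbf{Proof of (i).}
Write $n=n_1$, $\ell=n_0$ and $u=u_1$. We first work over $\K[u][[\lambda]]$, with independent parameters
\[
\lambda=(\epsilon,\alpha,\eta,\rho_0,\dots,\rho_d,\sigma_0,\dots,\sigma_\ell,\mu_0,\dots,\mu_{\ell-1}).
\]
The unknowns are $W_1,\dots,W_n$, and $z_0,\dots,z_{\ell-1}$ which do not depend on $u$. Put $\varphi(T):=T+\alpha T^d$ and
\[
\rho:=\prod_{l=1}^{\ell}(u-l)+\sum_{i=0}^d\rho_iu^i,\qquad
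\sigma:=\sum_{i=0}^{\ell}\sigma_iu^i,\qquad
Z:=\sum_{i=0}^{\ell-1}(\varphi(z_i)+\mu_i)u^i.
\]
The system is
\begin{equation}\label{eq:low}
\varphi(W_{i+1})=W_i\quad(1\le i<n),\qquad
\rho\cdot(\varphi(W_1)-\sigma)=\epsilon\,(W_n+\eta u^\ell-Z).
\end{equation}
The map $\varphi$ and its $n$th iterate $\Phi$ are bijections of $\K[u][[\lambda]]$. As $\epsilon$ is prime and does not divide $\rho$, a solution satisfies $\Phi(W_n)=\sigma+\epsilon V$ for some $V$. The last equation becomes
\begin{equation}\label{eq:div}
\rho V+Z=\Phi^{-1}(\sigma+\epsilon V)+\eta u^\ell.
\end{equation}
Euclidean division by $\prod_l(u-l)$ determines $V$ and $Z$ order by order in $\lambda$. So \eqref{eq:low} has a unique solution. The same argument applies after a substitution $\lambda=ct$, where $c$ is a constant vector whose first entry is nonzero. The resulting nested system has degree at most $2d+2$.

\emph{Passing to one variable.} First let $c$ be a vector of indeterminates. By Theorem~\ref{thm:nested} over $\K(c)$, the solution is algebraic over $\K(c,t,u)=\K(\lambda,u)(t)$. By homogeneity in $(c,t)$, the element $t$ is transcendental over the fraction field of $\K[u][[\lambda]]$. Hence $\cF:=\K(\lambda,u,W_1,\dots,W_n,z_0,\dots,z_{\ell-1})$ has finite degree $D$ over $\K(\lambda,u)$, and adjoining $t$ does not change this degree.

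Choose a $\Q$-linear combination $Y$ of the components that has degree $D$. The series $t^iu^jY^l$, with $i+j\le\cB$ and $l<D$, are linearly independent over $\K(c)$. Their coefficients are polynomials in $c$, so they remain independent for a general rational vector $c$. After this specialization, the minimal polynomial of $Y$ has total degree at most $\cB$ by Theorem~\ref{thm:nested}. Its degree in $Y$ is therefore at least $D$. It remains to bound $D$ from below.

\emph{Setting $\epsilon=0$.} Let $\lambda'$ denote the other parameters. Being algebraic over $\K(\lambda,u)$, the field $\cF$ is stable under $\partial/\partial\eta$. Let $\cF_0$ be generated over $\K(\lambda',u)$ by the values at $\epsilon=0$ of $W_n$, of the $z_i$, and of the coefficients of $\partial Z/\partial\eta$. Every $\Q$-linear combination of these values has degree at most $D$, as one sees by specializing a minimal polynomial. Hence $[\cF_0:\K(\lambda',u)]\le D$.

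From now on $\epsilon=0$. Let $r_l$, for $1\le l\le\ell$, be the root of $\rho$ with constant term $l$, and put $w_l:=W_n|_{u=r_l}$. By \eqref{eq:div},
\[
\Phi(W_n)=\sigma(u),\qquad\Phi(w_l)=\sigma(r_l),\qquad Z(r_l)=w_l+\eta r_l^\ell.
\]
It follows that $u^\ell-\partial Z/\partial\eta=\prod_l(u-r_l)$. So $\cF_1:=\cF_0(r_1,\dots,r_\ell)$ has degree at most $\ell!$ over $\cF_0$, and it contains the $w_l$.

We now build a tower inside $\cF_1$, starting from $\K(\lambda',u)$.
\begin{itemize}
\item Adjoining the $r_l$ has degree $d!/(d-\ell)!$, since $\rho$ is a generic polynomial of degree $d$.
\item By Vandermonde's determinant, $\sigma(u),\sigma(r_1),\dots,\sigma(r_\ell)$ can replace the $\sigma_i$ as independent parameters. So adjoining $W_n,w_1,\dots,w_\ell$ has degree $(d^n)^{\ell+1}$.
\item The coefficients $Z_i$ of $Z$ now lie in a field over which the $\mu_i$ are independent. So adjoining the $z_i$, which satisfy $\varphi(z_i)=Z_i-\mu_i$, has degree $d^\ell$.
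\end{itemize}
Dividing by $\ell!$ gives $D\ge\binom d\ell d^{\,n(\ell+1)+\ell}$.

\medskip\noindent\textbf{Proof of (ii).}
We use one copy of a map to compose it with itself, a device familiar from lower bounds for quantifier elimination \cite{DH}. Let $\varphi(T):=T+T^d$, which is a bijection of each ideal $tA_j$. Write $\by_j=(y_{j,1},\dots,y_{j,n_j})$. Put $Z_{0,0}:=t$ and $Z_{0,i}:=y_{0,i}$.

For $j\ge1$, let $\pi_{j,i}(u_j)$ be the Lagrange polynomials for the nodes $i=1,\dots,n_{j-1}$, and let $\omega_j:=\prod_i(u_j-i)$. Put $Z_{j,i}:=y_{j,i}$ for $0<i<n_j$, and
\[
Z_{j,0}:=\sum_i\pi_{j,i}Z_{j-1,i-1},\qquad
Z_{j,n_j}:=\sum_i\pi_{j,i}Z_{j-1,i}+\omega_j\,y_{j,n_j}.
\]
These polynomials have degree at most $N$. The system is $\varphi(Z_{m,i})=Z_{m,i-1}$ for $1\le i\le n_m$, and it has degree at most $Nd$.

Let $\nu_j:=\prod_{l>j}n_l$. Every solution satisfies
\begin{equation}\label{eq:iter}
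\varphi^{\circ\nu_j}(Z_{j,i})=Z_{j,i-1}\qquad(1\le i\le n_j)
\end{equation}
for all $j$. Indeed, \eqref{eq:iter} at level $j$ gives $\varphi^{\circ\nu_{j-1}}(Z_{j,n_j})=Z_{j,0}$, and setting $u_j=i$ gives \eqref{eq:iter} at level $j-1$.

Conversely, the relations \eqref{eq:iter} determine, from level $0$ upwards, exactly one solution divisible by $t$. The division by $\omega_j$ that defines $y_{j,n_j}$ is possible by the relations at level $j-1$. This solution is isolated. Its component $y_{0,n_0}$ is a root of $\varphi^{\circ(n_0\cdots n_m)}(T)-t$, which is irreducible over $\K(t)$ and over $\K(t,\bu)$. \qed

\subsection{Proof of Theorem \ref{thm:dde}}

Every $F_i\in\K[u][[t]]$ has a unique expression
\[
F_i=\sum_{l<k}z_{i,l}(u-a)^l+(u-a)^kW_i,\qquad z_{i,l}\in A_0,\quad W_i\in A_1,
\]
and this bijection preserves congruences modulo $t^M$. Each $\Delta_a^lF_i$ is a polynomial of degree at most $k+1$ in $u$ and the new unknowns. So \eqref{eq:gen} is a nested system of type $(nk,n)$ and degree $(k+1)\delta$, for which $e=nk(n+2)+n$. Parts (i) and (ii) follow from Theorem~\ref{thm:nested}, since $(k+1)^{e+1}\le N^{Ne}$.

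Conversely, $W_i=\Delta_a^kF_i$ and $z_{i,l}=\Delta_a^lF_i-(u-a)\Delta_a^{l+1}F_i$. So the system of Theorem~\ref{thm:lower}(i), with $(n_0,n_1)=(nk,n)$, becomes a system \eqref{eq:gen} of degree at most $4d+4$. Before converting it, add to $W_1$ a general $\Q$-linear combination of the other unknowns. This invertible change makes $F_1$ a primitive element of the field generated by the solution. Taking $d=\lfloor\delta/4\rfloor-1$ proves (iii). \qed

\section{Solutions that are not isolated}\label{sec:non}

The proof also gives approximation with a degree bound that does not depend on the precision. In particular this covers every solution of an equation $P(F,z_1,\dots,z_k,t,u)=0$.

\begin{prop}\label{prop:approx}
Let $\hat\by$ be a solution of a nested system. Assume either that $\hat\by$ is isolated among the solutions having the same block $\hat\by_0$, or that $m=n_1=1$. Then for every $M$ there is a solution $\tilde\by\equiv\hat\by\pmod{t^M}$ with $[\K(t,\bu,\tilde\by):\K(t,\bu)]\le\cB$.
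\end{prop}

\begin{proof}
In the first case, Proposition~\ref{prop:step} gives square blocks $G_m,\dots,G_1$ as before, since the deformations at these levels fix $\hat\by_0$. Apply it once more with $j=0$. The ideal $t^MhA_0$ is generated by a power of $t$, so we can choose $\theta$ such that the free unknowns of $\tilde\by$ lie in $\K[t]$. For large $M$, the chosen minors do not vanish at $\tilde\by$. The other unknowns then form a simple root of a square system over $\K(t,\bu)$, and B\'ezout's inequality applies.

Let $m=n_1=1$. If some equation remains nonzero after substituting $\hat\by_0$, it has finitely many roots $\by_1$, and we are in the first case. Otherwise $\hat\by_0$ solves the system formed by the coefficients of the equations with respect to $(u_1,\by_1)$. Apply the first case to this system, which has $m=0$, and truncate $\hat\by_1$ modulo $t^M$.
\end{proof}

On the other hand, the bound on total degrees in Theorem~\ref{thm:nested} has no analogue for all solvable systems.

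\begin{prop}\label{prop:no}
Let $\K=\overline\Q$ and $A_1=\K[u][[t]]$. There is no computable function $\beta(N,\delta)$ such that every solvable nested system with $m=1$ has a solution whose components have minimal polynomials of total degree at most $\beta(N,\delta)$.
\end{prop}

\begin{proof}
Denef \cite{Den} proved that, over a field $\K$ of characteristic $0$, no algorithm decides whether a polynomial equation with coefficients in $\mathbb Z[u]$ has a solution in $\K[u]$. Such an equation is solvable in $\K[u]$ if and only if it is solvable in $A_1$, as one sees by setting $t=0$. If $F\in A_1$ has minimal polynomial $P$, then $T-F(0,u)$ divides the nonzero polynomial $P(0,u,T)$. So $\deg_uF(0,u)$ is at most the total degree of $P$. A function $\beta$ would thus reduce Denef's problem to a search for solutions of bounded degree, which is decidable over $\overline\Q$.
\end{proof}

\section{Conclusion and future works}\label{sec:end}

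The fixed-point shape is not needed for effective algebraicity: isolation suffices, for any number of nested catalytic variables. With one catalytic variable, the largest possible degree is now known up to a factor independent of $\delta$. Several questions remain.

\paragraph{Algorithmic part:} We prove no bound on the running time of the algorithm in Theorem~\ref{thm:nested}. Its output may also have factors that correspond to no solution. It would be useful to solve general systems in time polynomial in $\cB$ without knowing any coefficient of the solution.

\paragraph{Theoretical part:} The optimal exponent is not determined for $m\ge2$. Our arguments use characteristic $0$ in Lemmas~\ref{lem:rad}, \ref{lem:smooth} and~\ref{lem:lift}, among other places. Finally, Proposition~\ref{prop:no} concerns total degrees. We do not know whether Proposition~\ref{prop:approx}, which bounds only the field degree, holds for all solutions when $m=1$ and $n_1\ge2$.

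{\footnotesize
\begin{thebibliography}{99}
\bibitem{BDLD} J.~Becker, J.~Denef, L.~Lipshitz and L.~van den Dries. Ultraproducts and approximation in local rings I. \emph{Invent. Math.} 51 (1979), 189--203.
\bibitem{BCNS} A.~Bostan, F.~Chyzak, H.~Notarantonio and M.~Safey El Din. Algorithms for discrete differential equations of order 1. In \emph{Proc. ISSAC 2022}.
\bibitem{BNS} A.~Bostan, H.~Notarantonio and M.~Safey El Din. Fast algorithms for discrete differential equations. In \emph{Proc. ISSAC 2023}. arXiv:2302.06203.
\bibitem{BMJ} M.~Bousquet-M\'elou and A.~Jehanne. Polynomial equations with one catalytic variable, algebraic series and map enumeration. \emph{J. Combin. Theory Ser. B} 96 (2006), 623--672.
\bibitem{BK} M.~Buchacher and M.~Kauers. Inhomogeneous restricted lattice walks. \emph{S\'em. Lothar. Combin.} 82B (2020).
\bibitem{CPR} F.-J.~Castro-Jim\'enez, D.~Popescu and G.~Rond. Linear nested Artin approximation theorem for algebraic power series. \emph{Manuscripta Math.} 158 (2019), 55--73.
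\bibitem{Chi} A.~L.~Chistov. Efficient smooth stratification of an algebraic variety in zero characteristic and its applications. \emph{J. Math. Sci.} 113 (2003), 689--717.
\bibitem{DH} J.~H.~Davenport and J.~Heintz. Real quantifier elimination is doubly exponential. \emph{J. Symbolic Comput.} 5 (1988), 29--35.
\bibitem{Den} J.~Denef. The Diophantine problem for polynomial rings and fields of rational functions. \emph{Trans. Amer. Math. Soc.} 242 (1978), 391--399.
\bibitem{EL} L.~Ein and R.~Lazarsfeld. A geometric effective Nullstellensatz. \emph{Invent. Math.} 137 (1999), 427--448.
\bibitem{SGA} A.~Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}. Lecture Notes in Math. 224, Springer, 1971.
\bibitem{Hei} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24 (1983), 239--277.
\bibitem{Laz} R.~Lazarsfeld. \emph{Positivity in Algebraic Geometry I, II}. Springer, 2004.
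\bibitem{NY} H.~Notarantonio and S.~Yurkevich. Systems of discrete differential equations, constructive algebraicity of the solutions. \emph{Combinatorial Theory} 5(2) (2025), \#1. arXiv:2310.12812.
\bibitem{Pop} D.~Popescu. General N\'eron desingularization and approximation. \emph{Nagoya Math. J.} 104 (1986), 85--115.
\bibitem{Zar} O.~Zariski. Studies in equisingularity II. \emph{Amer. J. Math.} 87 (1965), 972--1006.
\end{thebibliography}
}

\end{document}
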